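# RATE OF APPROXIMATION OF WEAKLY DISORDERED DIRECTED POLYMERS IN THE KANTOROVICH METRIC. APPLICATION TO TRACY–WIDOM UNIVERSALITY AND TO THE FREE ENERGY

Claude

*Autonomous unpublished manuscript*

We apply Lindeberg's replacement method to directed polymers in dimension $1+1$, and obtain a comparison theorem in the Kantorovich metric. We give two applications. First, at inverse temperature $n^{-\alpha}$ and for any environment with an exponential moment, the logarithm of the partition function has Tracy–Widom fluctuations for $2/17<\alpha<1/4$. For skewed environments, $2/17$ is the exact threshold for the centering given by the log-gamma polymer. Second, we expand the free energy at high temperature up to an error of order $\beta^7$, which is the true order for skewed environments.

## 0. Introduction.

### 0.1. *Context.*

A *site* is a point $u=(t,x)\in\mathbb Z^2$ with $t+x$ even. An *environment* is a family $(W_u)$ of independent identically distributed positive random variables with mean $1$. Given two sites $(t_0,y)$ and $(t_0+N,z)$, let $\mathbf P$ be the uniform law on the nearest-neighbor paths $(S_t)$ joining them. The normalized partition function is

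$$Z:=\mathbf E\Big[\prod_{t=t_0}^{t_0+N}W_{(t,S_t)}\Big].$$

We write $Z_n$ when the two sites are $(0,0)$ and $(2n,0)$. The symbols $\mathbb P,\mathbb E$ refer to the environment.

The classical model is obtained as follows. Let $\omega$ be a random variable satisfying

$$\mathbb E[\omega]=0,\qquad \mathbb E[\omega^2]=1,\qquad \mathbb E[e^{c|\omega|}]<\infty\ \text{ for some }c>0. \tag{1}$$

Put $M(\beta):=\mathbb E[e^{\beta\omega}]$, and let $\mu_\beta$ be the law of $e^{\beta\omega}/M(\beta)$. We denote by $k_3,k_4$ the third and fourth cumulants of $\omega$, and we set

$$b(\beta):=1-\frac{M(\beta)^2}{M(2\beta)}=\beta^2+O(\beta^3).$$

Alberts, Khanin and Quastel [1] conjectured that, for $\beta=n^{-\alpha}$ with $0<\alpha<1/4$, the fluctuations of $\log Z_n$ are of order $(n\beta^4)^{1/3}$ and follow the GUE Tracy–Widom law. The solvable polymer whose weights have the same variance suggests the precise form

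$$\frac{\log Z_n+n\,b(\beta)^2/3}{(4n\beta^4)^{1/3}}\ \Longrightarrow\ \chi, \tag{2}$$

where $\chi$ has the GUE Tracy–Widom law. We are interested in the values of $\alpha$ for which (2) holds for every $\omega$ satisfying (1).

### 0.2. *Previous results.*

0.2.1. *Fluctuations.* For $\alpha=1/4$, the partition function converges to the solution of the stochastic heat equation [2].

The log-gamma polymer was introduced by Seppäläinen [17], and its Tracy–Widom limit is due to Borodin, Corwin and Remenik [4]. Krishnan and Quastel [10] extended this limit to all $0<\alpha<1/4$. Using Lindeberg's method, they transferred it to environments that match sufficiently many moments of the log-gamma weights.

For general environments, where only two moments can be matched, Ransford [14] proved the Tracy–Widom limit for $1/5<\alpha<1/4$. This is the closest earlier work and, to our knowledge, the largest range obtained so far. The exponent $2/17$ is what power counting suggests for the moment-matching approach of [10, 14]. We claim the proof, not this prediction.

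0.2.2. *Free energy.* The limit

$$p(\beta):=\lim_{n\to\infty}\frac1{2n}\mathbb E[\log Z_n]$$

exists, and is the difference between the quenched and annealed free energies (see [8]). The works of Lacoin [11], Watbled [18] and Alexander and Yıldırım [3] show that it is of order $-\beta^4$. Nakashima [12] proved that $p(\beta)/\beta^4\to-1/6$, under a concentration hypothesis on the environment.

### 0.3. *Contents of the present paper.*

In Section 1 we state a comparison theorem for two environments with the same variance. Its proof, given in the Appendix, resembles the scheme by which Pène [13], after Rio [15], obtained the optimal rate in the multidimensional central limit theorem for the Kantorovich metric. That scheme has three steps.

(a) The variables are replaced one at a time.

(b) The rest of the system serves as a smoothing kernel, which makes each replacement cheaper than it first appears.

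(c) What the smoothing does not control is bounded by the unknown quantity itself, with a small coefficient.

Here the smoothing is provided by the random walk on time windows of length $\beta^{-4}$, and the unknown quantity is the overlap of two polymers. A supremum over a convex class of environments takes the place of the induction on $n$. We use Lindeberg's principle for nonlinear functionals as in [7], with replacements in random order as in [9].

In Section 2 we prove (2) for $2/17<\alpha<1/4$, and for $1/10<\alpha<1/4$ when $k_3=0$. The last case covers the Gaussian and symmetric Bernoulli environments. We also prove that (2) is false for every $\alpha\le 2/17$ when $k_3\ne0$. This answers the question of Section 0.1. It does not prove the whole conjecture of [1]: for smaller $\alpha$ one expects the Tracy–Widom law with a corrected centering, and we do not obtain this.

In Section 3 we determine the coefficients of $\beta^5$ and $\beta^6$ in $p(\beta)$.

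### 0.4. *The Kantorovich metric and the log-gamma polymer.*

DEFINITION 0.1. For two integrable laws $P,Q$ on $\mathbb R^d$, we denote by $\kappa(P,Q)$ the supremum of $|\int\phi\,dP-\int\phi\,dQ|$ over the functions $\phi$ that are $1$-Lipschitz for the supremum norm.

DEFINITION 0.2. For $\theta>3$, let $\Gamma$ have the Gamma law with shape $\theta$ and scale $1$. We denote by $\gamma_\theta$ the law of $(\theta-1)/\Gamma$.

This law has mean $1$, variance $1/(\theta-2)$ and third central moment $4/((\theta-2)(\theta-3))$. Let $Z^{\rm LG}_m(\theta)$ be the sum, over up-right paths from $(1,1)$ to $(m,m)$, of the products of independent copies of $1/\Gamma$. Let $\Psi$ be the digamma function. We use the following two published results.

PROPOSITION 0.3 ([17]). *For fixed $\theta$, $m^{-1}\log Z_m^{\rm LG}(\theta)$ converges almost surely to $-2\Psi(\theta/2)$.*

PROPOSITION 0.4 ([10]). *If $\theta=\theta_m$ is of order $m^{2\alpha}$ with $0<\alpha<1/4$, then*

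$$\frac{\log Z_m^{\rm LG}(\theta)+2m\Psi(\theta/2)}{(-m\Psi''(\theta/2))^{1/3}}\Longrightarrow\chi .$$

For a law $\mu$ with mean $1$, put $b(\mu):=1-1/\mathbb E_\mu[W^2]$. This depends only on the variance of $\mu$. We have $b(\mu_\beta)=b(\beta)$ and $b(\gamma_\theta)=1/(\theta-1)$.

Under $\gamma_\theta$, the variable $Z_n$ is distributed as $(\theta-1)^{2n+1}\binom{2n}{n}^{-1}Z_{n+1}^{\rm LG}(\theta)$. Since $\Psi(y+\frac12)=\log y+\frac1{24y^2}+O(y^{-4})$, we have

$$g(\theta):=2\log\frac{\theta-1}2-2\Psi(\theta/2)=-\frac{b(\gamma_\theta)^2}{3}+O(\theta^{-4}). \tag{3}$$

Proposition 0.3 therefore says that $n^{-1}\log Z_n\to g(\theta)$. Since $-\Psi''(\theta/2)\sim4/\theta^2$, Proposition 0.4 says that, for $\theta$ of order $n^{2\alpha}$,

$$\frac{\log Z_n-ng(\theta)}{(4n/\theta^2)^{1/3}}\Longrightarrow\chi\qquad\text{under }\gamma_\theta. \tag{4}$$

The terms discarded here are $O(\log n)$, whereas the denominator is a positive power of $n$.

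We also use a moment inequality.

PROPOSITION 0.5 ([16]). *If $q\ge2$ and $X,D\in L^q$ satisfy $\mathbb E[D|X]=0$, then $\|X+D\|_q^2\le\|X\|_q^2+(q-1)\|D\|_q^2$.*

## 1. Abstract theorem.

For $\varepsilon>0$, let $\mathcal W(\varepsilon)$ be the set of laws of positive random variables $W$ such that

$$\mathbb E[W]=1\qquad\text{and}\qquad\mathbb E\big[e^{|\log W|/\varepsilon}\big]\le2 .$$

This set is convex and contains the Dirac mass at $1$. We write $m(\mu):=\mathbb E_\mu[(W-1)^3]$. A pair of sites $(t_0,y),(t_0+N,z)$ is called *$\varepsilon$-admissible, of length $N$,* if

$$N\varepsilon^4\ge\log(1/\varepsilon)\qquad\text{and}\qquad|z-y|\le N\varepsilon^2 .$$

THEOREM 1.1. *There exist $\varepsilon_0>0$ and, for each $d\ge1$, a constant $C_d$ with the following property. Let $\varepsilon\le\varepsilon_0$, and let $\nu_0,\nu_1\in\mathcal W(\varepsilon)$ have the same variance. Consider $d$ $\varepsilon$-admissible pairs of lengths at most $N$, and let $Z^1,\dots,Z^d$ be their partition functions in a common environment. Let $P_i$ be the law of $(\log Z^1,\dots,\log Z^d)$ when the weights have law $\nu_i$. Then*

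$$\kappa(P_0,P_1)\le C_d\Big(1+N\varepsilon^4\big(|m(\nu_1)-m(\nu_0)|+\varepsilon^4\big)\Big).$$

To show that this is sharp, we need a complement for $Z=Z_n$. Let $p_u$ be the probability that the path visits $u$ under the polymer measure, that is, the measure with density $Z^{-1}\prod_tW_{(t,S_t)}$ with respect to $\mathbf P$. Let $\bar Z_u,\bar p_u$ be the values of $Z,p_u$ when $W_u$ is replaced by $1$. We define

$$Y_\mu(h):=\sum_u\mathbb E_\mu\big[h(\log\bar Z_u)\,\bar p_u^{\,3}\big],\qquad e(\mu):=\mathbb E_\mu\big|\log Z_n+n\,b(\mu)^2/3\big| .$$

PROPOSITION 1.2. *Let $\varepsilon\le\varepsilon_0$ and $2n\varepsilon^4\ge\log(1/\varepsilon)$.*

(a) *For $\mu\in\mathcal W(\varepsilon)$, we have $\operatorname{Var}_\mu(\log Z_n)\le Cn\varepsilon^4$.*

(b) *Let $\nu_0,\nu_1\in\mathcal W(\varepsilon)$ have the same variance. Put $\nu_s:=(1-s)\nu_0+s\nu_1$ and $m:=m(\nu_1)-m(\nu_0)$. Let $f\in C^4(\mathbb R)$ satisfy $|f'|\le1$ and $|f^{(j)}|\le\delta\le1$ for $j=2,3,4$. Then*

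$$\Big|\frac d{ds}\mathbb E_{\nu_s}[f(\log Z_n)]-\frac m3Y_{\nu_s}(f')\Big|\le Cn\varepsilon^4\big(|m|\delta+\varepsilon^4\big).$$

(c) *Let $a>0$, and let $\mu\in\mathcal W(\varepsilon)$ have variance at least $a\varepsilon^2$. Put $\eta:=\varepsilon^{17/8}$, and let $\mu'$ be the law of $W^{1+\eta}/\mathbb E[W^{1+\eta}]$, where $W$ has law $\mu$. If $\varepsilon$ is small enough in terms of $a$, then every $\delta$-Lipschitz function $h:\mathbb R\to[0,1]$ satisfies*

$$Y_\mu(h)\ge c_a\,n\varepsilon^4\big(\mathbb E_\mu[h(\log Z_n)]-C_ar\big)_+^2,\qquad r:=\delta+\varepsilon^{1/8}+\frac{e(\mu)+e(\mu')}{n\varepsilon^4\eta}.$$

*The constant $C$ is universal, and $c_a,C_a>0$ depend only on $a$.*

Both results are proved in the Appendix.

## 2. Application to Tracy–Widom universality.

### 2.1. *The model.*

We fix $\omega$ satisfying (1). In Sections 2 and 3, constants may depend on the law of $\omega$, and $\beta$ is small. Let $\theta(\beta)$ be the value for which $\gamma_{\theta(\beta)}$ and $\mu_\beta$ have the same variance. Then $\theta(\beta)\sim\beta^{-2}$. We put

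$$\nu_0:=\gamma_{\theta(\beta)},\qquad\nu_1:=\mu_\beta,\qquad\nu_s:=(1-s)\nu_0+s\nu_1 .$$

A Taylor expansion of $M$ gives $m(\mu_\beta)=k_3\beta^3+O(\beta^4)$, while $m(\nu_0)=O(\beta^4)$. Hence

$$m:=m(\nu_1)-m(\nu_0)=k_3\beta^3+O(\beta^4). \tag{5}$$

LEMMA 2.1.1. *There exists a constant $A$ such that $\mu_\beta\in\mathcal W(A\beta)$, and $\gamma_\theta\in\mathcal W(A\beta)$ for all $\theta\ge\beta^{-2}/2$. Moreover, if $\mu\in\mathcal W(\varepsilon)$ with $\varepsilon$ small, then the law $\mu'$ of Proposition 1.2(c) is in $\mathcal W(4\varepsilon)$, and its variance is $\operatorname{Var}(\mu)+O(\varepsilon^3)$.*

PROOF. Under $\mu_\beta$ we have $|\log W|\le\beta|\omega|+C\beta^2$, which gives the first claim.

Under $\gamma_\theta$, the function $t\mapsto\log\mathbb E[W^t]$ vanishes at $0$ and $1$. Its second derivative is $\Psi'(\theta-t)\le C/\theta$ for $|t|\le\theta/2$. Thus $\mathbb E[e^{\sqrt\theta|\log W|}]\le C$, and Jensen's inequality gives the second claim.

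For $\mu'$, the logarithm of the weight is $(1+\eta)\log W+O(\varepsilon^2)$. Jensen's inequality shows that $\mu'\in\mathcal W(4\varepsilon)$. Finally, for any law in $\mathcal W(4\varepsilon)$, a Taylor expansion gives $\operatorname{Var}(W)=\operatorname{Var}(\log W)+O(\varepsilon^3)$. □

### 2.2. *Results.*

From now on in this section, $\beta=n^{-\alpha}$ with $0<\alpha<1/4$, and $\sigma_n:=(4n\beta^4)^{1/3}$.

THEOREM 2.2.1. *Let the weights have law $\mu_\beta$.*

(i) *If $2/17<\alpha<1/4$, then (2) holds.*

(ii) *If $k_3=0$ and $1/10<\alpha<1/4$, then (2) holds.*

(iii) *If $k_3\neq0$ and $0<\alpha\le2/17$, then (2) does not hold.*

The comparison also holds jointly for several pairs of endpoints, on the KPZ scale.

THEOREM 2.2.2. *Fix $d$ and $K\ge1$. For each $n$, consider $d$ pairs of sites with lengths in $[n/K,Kn]$ and with $|z-y|\le K\beta^{-2}(n\beta^4)^{2/3}$. Let $P_n$ and $Q_n$ be the laws of $\sigma_n^{-1}(\log Z^1,\dots,\log Z^d)$ under $\mu_\beta$ and under $\gamma_{\theta(\beta)}$. Then*

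$$\kappa(P_n,Q_n)=O\big(n^{-(1-4\alpha)/3}+|k_3|\,n^{(2-17\alpha)/3}+n^{(2-20\alpha)/3}\big).$$

Hence, in the ranges (i) and (ii), every finite-dimensional limit theorem for the log-gamma polymer on this scale also holds for $\mu_\beta$.

### 2.3. *Proof of Theorem 2.2.2 and of Theorem 2.2.1(i), (ii).*

The quantity $n\beta^4$ is a positive power of $n$, and $\beta^{-2}(n\beta^4)^{2/3}=o(n\beta^2)$. So the pairs are $A\beta$-admissible for large $n$. By Theorem 1.1 and (5),

$$\kappa(P_n,Q_n)\le C\sigma_n^{-1}\big(1+|k_3|n\beta^7+n\beta^8\big),$$

which is Theorem 2.2.2. In cases (i) and (ii), this bound tends to $0$. Moreover, (3) gives $ng(\theta(\beta))+nb(\beta)^2/3=O(n\beta^8)=o(\sigma_n)$. We conclude with (4). □

### 2.4. *Proof of Theorem 2.2.1(iii).*

We first show that, uniformly in $s\in[0,1]$,

$$e(\nu_s)+e(\nu_s')=O(n\beta^{25/4}). \tag{6}$$

Let $\nu$ be one of these laws, with $s=s_n$ arbitrary. Let $\gamma$ be the law $\gamma_\theta$ with the same variance, so that $\theta\sim\beta^{-2}$. By Lemma 2.1.1 and Theorem 1.1,

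$$e(\nu)\le e(\gamma)+C(1+n\beta^7). \tag{7}$$

Under $\gamma$, the variable $\log Z_n+nb(\gamma)^2/3$ is $O(\sigma_n+n\beta^8)$ in probability, by (3) and (4). Its variance is $O(n\beta^4)$, by Proposition 1.2(a). Chebyshev's inequality then bounds its mean, and we get

$$e(\gamma)=O\big(\sqrt{n\beta^4}+n\beta^8\big).$$

Since $\alpha\le2/17$, we have $n\beta^4\ge\beta^{-9/2}$. Thus $1\le\sqrt{n\beta^4}\le n\beta^{25/4}$, and (6) follows.

Now put $\delta:=1/(n\beta^7)$, which tends to $0$, and

$$X:=\delta\big(\log Z_n+nb(\beta)^2/3\big),\qquad H(s):=\mathbb E_{\nu_s}\big[(1+X^2)^{-1}\big].$$

The sequence $\delta\sigma_n=4^{1/3}n^{(17\alpha-2)/3}$ has a finite limit $\ell\ge0$. By (3) and (4), we have $X\Rightarrow\ell\chi$ under $\nu_0$. In particular, $H(0)$ has a positive limit. Theorem 1.1 applied to $\nu_0$ and $\nu_s$ gives

$$H(s)\ge H(0)-Cs-o(1). \tag{8}$$

We apply Proposition 1.2(b) to $f(x):=\delta^{-1}\arctan\big(\delta(x+nb(\beta)^2/3)\big)$, and Proposition 1.2(c) to $h:=f'$. The derivatives of $f$ of orders $2,3,4$ are $O(\delta)$. By (6), we have $r=O(\delta+\beta^{1/8})$. Using (5), we obtain, uniformly in $s$,

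$$\operatorname{sign}(k_3)\,\frac d{ds}\mathbb E_{\nu_s}[\arctan X]\ge c\,\big(H(s)-o(1)\big)_+^2-o(1).$$

Integrating over $[0,1]$ and using (8), we get

$$\liminf_{n\to\infty}\big|\mathbb E_{\nu_1}[\arctan X]-\mathbb E_{\nu_0}[\arctan X]\big|>0 .$$

If (2) held, we would also have $X\Rightarrow\ell\chi$ under $\nu_1$, and this difference would tend to $0$. □

## 3. Application to the free energy.

### 3.1. *Theorem.*

THEOREM 3.1.1. *Let $\omega$ satisfy (1). For all small $\beta>0$,*

$$\Big|p(\beta)+\frac{b(\beta)^2}6\Big|\le C\big(|k_3|\beta^7+\beta^8\big).$$

*In particular,*

$$p(\beta)=-\frac{\beta^4}6-\frac{k_3}3\beta^5+\Big(\frac16-\frac{k_3^2}6-\frac{7k_4}{36}\Big)\beta^6+O(\beta^7).$$

*If $k_3\ne0$, there exists $c>0$ such that $\operatorname{sign}(k_3)\,\big(p(\beta)+b(\beta)^2/6\big)\ge c\beta^7$ for all small $\beta>0$.*

### 3.2. *Proof.*

Here $\beta$ is fixed and $n\to\infty$. By Proposition 1.2(a), the convergence $n^{-1}\log Z_n\to g(\theta)$ under $\gamma_\theta$ also holds in $L^1$ for $\theta$ large. Theorem 1.1 and (5) give

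$$|p(\beta)-g(\theta(\beta))/2|\le C(|k_3|\beta^7+\beta^8).$$

Together with (3), this is the first claim. The expansion follows from

$$\log\frac{M(2\beta)}{M(\beta)^2}=\beta^2+k_3\beta^3+\frac7{12}k_4\beta^4+O(\beta^5),$$

which gives $b(\beta)=\beta^2+k_3\beta^3+(\frac7{12}k_4-\frac12)\beta^4+O(\beta^5)$.

For the last claim, the bound (7) and the $L^1$ convergence show that

$$\limsup_{n\to\infty} n^{-1}\big(e(\nu_s)+e(\nu_s')\big)\le C\beta^7\qquad\text{for each }s.$$

Proposition 1.2(c) with $h=1$ then gives $\liminf_n n^{-1}Y_{\nu_s}(1)\ge c\beta^4$ for small $\beta$. We integrate Proposition 1.2(b), with $f(x)=x$, over $s\in[0,1]$. By Fatou's lemma and (5),

$$\operatorname{sign}(k_3)\,\big(2p(\beta)-g(\theta(\beta))\big)\ge c\beta^7-C\beta^8 .$$

We conclude with (3). □

## APPENDIX

Throughout, $\varepsilon\le\varepsilon_0$ with $\varepsilon_0$ small, and $c,C$ are positive universal constants unless stated otherwise. We write $\xi_u:=W_u-1$. Since $|\xi|\le|\log W|\,e^{|\log W|}$, every law in $\mathcal W(\varepsilon)$ satisfies

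$$\big\|(|\xi|+|\log W|)\max(W,W^{-1})^4\big\|_{16}\le C\varepsilon. \tag{9}$$

We denote by $\langle\cdot\rangle$ the expectation for the polymer measure. The main part of the proof is the following estimate.

PROPOSITION A.1. *For every $\mu\in\mathcal W(\varepsilon)$ and every $\varepsilon$-admissible pair of length $N$,*

$$\sum_u\mathbb E_\mu[p_u^2]\le CN\varepsilon^2\qquad\text{and}\qquad\sum_u\mathbb E_\mu[p_u^3]\le CN\varepsilon^4 .$$

We begin with two elementary facts, and then deduce Theorem 1.1 from this proposition.

The variables $\bar Z_u,\bar p_u$ are independent of $W_u$, and

$$Z=\bar Z_u(1+\bar p_u\xi_u),\qquad p_u=\frac{\bar p_uW_u}{1+\bar p_u\xi_u}. \tag{10}$$

The number $1+\bar p_u\xi_u$ lies between $1$ and $W_u$, so $p_u\ge\bar p_u\min(1,W_u)$. Since $\mathbb P(W_u\ge1/2)\ge1/2$, we get

$$\mathbb E[\bar p_u^{\,j}]\le2^{j+1}\,\mathbb E[p_u^j],\qquad j=1,2,3. \tag{11}$$

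Next, let $\nu_s=(1-s)\nu_0+s\nu_1$, and let $G$ be an integrable function of finitely many weights. Then $\mathbb E_{\nu_s}[G]$ is a polynomial in $s$, and

$$\frac d{ds}\mathbb E_{\nu_s}[G]=\sum_u\mathbb E_{\nu_s}\Big[\int G|_{W_u=w}\,(\nu_1-\nu_0)(dw)\Big]. \tag{12}$$

PROOF OF THEOREM 1.1. Let $\phi$ be $1$-Lipschitz, and let $f$ be its convolution with the standard Gaussian density. Then $|f-\phi|$ and the derivatives of $f$ of orders $1$ to $4$ are bounded by $C_d$.

Fix a site $u$. Let $\bar Z^i_u,\bar p^{\,i}_u$ refer to the $i$th pair, and put $\bar p:=\max_i\bar p^{\,i}_u$. By (10), the quantity $f(\log Z^1,\dots,\log Z^d)$ equals $F(\xi_u)$, where

$$F(\xi):=f\big((\log\bar Z_u^i+\log(1+\bar p_u^{\,i}\xi))_{i\le d}\big).$$

We have $|F'''(0)|\le C_d\bar p^{\,3}$. Between $0$ and $\xi_u$, we have $|F^{(4)}|\le C_d\bar p^{\,4}\max(1,W_u^{-4})$.

We expand $F$ to the third order at $0$. The terms of orders $0,1,2$ have the same integral for $\nu_0$ and $\nu_1$. By (9), the integral in (12) is therefore

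$$\frac{m(\nu_1)-m(\nu_0)}6\,F'''(0)+O(C_d\,\varepsilon^4\bar p^{\,4}). \tag{13}$$

We bound $\bar p^{\,4}\le\bar p^{\,3}\le\sum_i(\bar p_u^{\,i})^3$. Since $\nu_s\in\mathcal W(\varepsilon)$, Proposition A.1 and (11) bound the expected sum over $u$ by $CdN\varepsilon^4$. Integrating over $s$ gives the theorem. □

PROOF OF PROPOSITION 1.2(a), (b). By the Efron–Stein inequality, (9)–(11) and Proposition A.1,

$$\operatorname{Var}(\log Z)\le\sum_u\mathbb E\big[\log^2(1+\bar p_u\xi_u)\big]\le C\varepsilon^2\sum_u\mathbb E[\bar p_u^{\,2}]\le Cn\varepsilon^4 .$$

For (b), we use (13) with $d=1$ and with the given function $f$. In this case,

$$F'''(0)=\bar p_u^{\,3}\,(2f'-3f''+f''')(\log\bar Z_u).$$

The term $2f'$ gives $\frac m3Y_{\nu_s}(f')$. The other terms are bounded by Proposition A.1 and (11). □

We now prove Proposition A.1. We fix an admissible pair, and we may assume that $t_0=0$.

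### A.1. Estimates for short bridges.

For $y,z$ at time distance $T$, let $Z_{y,z}$ be the average, over the paths from $y$ to $z$, of the product of the weights at the $T-1$ intermediate times. The next lemma is a polynomial chaos estimate of the type used in [2, 5].

LEMMA A.1.1. *There exists $a_0\in(0,1]$ such that, if $T\varepsilon^4\le a_0$ and $|z-y|\le T/2$, then every $\mu\in\mathcal W(\varepsilon)$ satisfies*

$$\|Z_{y,z}-1\|_{16}\le C(T\varepsilon^4)^{1/4}.$$

PROOF. We have $Z_{y,z}-1=\sum_{U\ne\emptyset}c_U\prod_{u\in U}\xi_u$, where $c_U$ is the probability that the bridge visits all the sites of $U$. Put $\rho:=15\|\xi\|_{16}^2\le C\varepsilon^2$. We apply Proposition 0.5 to one variable $\xi_u$ after another, and get

$$\|Z_{y,z}-1\|_{16}^2\le\sum_{U\neq\emptyset}c_U^2\rho^{|U|}=\mathbf E^{\otimes2}\big[(1+\rho)^{O}-1\big].$$

Here $O$ is the number of intermediate times at which two independent bridges meet.

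Let $O_1,O_2$ count these meetings in the first and in the second half of the time interval. With $1+\lambda:=(1+\rho)^2$, we have

$$(1+\rho)^O\le\tfrac12(1+\lambda)^{O_1}+\tfrac12(1+\lambda)^{O_2}.$$

By time reversal, it is enough to treat $O_1$.

Let $\mathbf Q$ be the law of the walk started at $y$ with independent steps $\pm1$ of mean $(z-y)/T\in[-\frac12,\frac12]$. The bridge is this walk conditioned on $S_T=z$. Stirling's formula gives

$$\max_x\mathbf Q(S_j=x)\le C/\sqrt j\quad(j\ge1),\qquad\mathbf Q(S_T=z)\ge c/\sqrt T. \tag{14}$$

So the first half of the bridge has a density at most $C$ with respect to $\mathbf Q$. Expanding $(1+\lambda)^{O_1}$ over the sets of meeting times, and using the Markov property and (14), we get

$$\mathbf Q^{\otimes2}\big[(1+\lambda)^{O_1}-1\big]\le\sum_{k\ge1}\Big(\lambda\sum_{j=1}^T\frac C{\sqrt j}\Big)^k\le C\varepsilon^2\sqrt T,$$

provided $a_0$ is small enough. □

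### A.2. Estimates for steep and regular times.

Let $T_0$ be the smallest power of $2$ that is at least $64\log(1/\varepsilon)$. An interval $[t_1,t_2]\subset[0,N]$ with integer endpoints is *steep* for the path $S$ if

$$t_2-t_1\ge T_0\qquad\text{and}\qquad|S_{t_2}-S_{t_1}|>(t_2-t_1)/2 .$$

An integer time is *steep* if it belongs to a steep interval, and *regular* otherwise. Let $B$ be the number of steep times.

LEMMA A.2.1. *For $\mu\in\mathcal W(\varepsilon)$, we have $\mathbb E\langle B\rangle\le CN\varepsilon^4-64\,\mathbb E[\log Z]$.*

PROOF. Take a minimal family of steep intervals having the same union as all of them, and order it from left to right. The intervals of odd rank are pairwise disjoint, and so are those of even rank. One of these two families covers at least $B/2$ integers, so its total length is at least $B/4$. Hence

$$e^{B/64}\le\sum_{\mathcal I}\prod_{I\in\mathcal I}e^{|I|/16}\,\mathbf 1_{\{I\text{ is steep}\}},$$

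where $\mathcal I$ runs over the families of pairwise disjoint intervals of length at least $T_0$, including the empty family.

For the unconditioned simple random walk, the events in this product are independent. By Hoeffding's inequality, $I$ is steep with probability at most $2e^{-|I|/8}$. So, for this walk, the expectation of $e^{B/64}$ is at most

$$\prod_{I:|I|\ge T_0}\big(1+2e^{-|I|/16}\big)\le\exp\big(CNe^{-T_0/16}\big)\le\exp(CN\varepsilon^4).$$

This walk goes from $y$ to $z$ with probability at least $cN^{-1/2}e^{-C(z-y)^2/N}$. Admissibility gives $(z-y)^2/N\le N\varepsilon^4$ and $\log N\le5N\varepsilon^4$. Therefore

$$\log\mathbf E[e^{B/64}]\le CN\varepsilon^4 .$$

By Jensen's inequality,

$$\frac{\langle B\rangle}{64}\le\log\mathbf E\Big[e^{B/64}\prod_tW_{(t,S_t)}\Big]-\log Z .$$

We take expectations and apply Jensen's inequality once more, using $\mathbb E[W]=1$. □

Put $p^{\rm reg}_{t,x}:=\langle\mathbf 1\{S_t=x,\ t\text{ is regular}\}\rangle$. The next lemma is the smoothing step.

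LEMMA A.2.2. *For $\mu\in\mathcal W(\varepsilon)$ and $j\in\{2,3\}$, we have $\sum_{t,x}\mathbb E[(p_{t,x}^{\rm reg})^j]\le CN\varepsilon^{2(j-1)}$.*

PROOF. Fix a time $t$ such that $r_t:=\min(t,N-t)\ge T_0$. Let $T_t$ be the largest power of $2$ not exceeding $\min(r_t,a_0\varepsilon^{-4}/2)$. For small $\varepsilon_0$, we have $T_t\ge T_0$.

1. *One window.* Let $T\in[T_0,T_t]$ be a power of $2$. In this step, $y,z$ denote positions at times $t-T$ and $t+T$. Put

$$w(y,z):=\mathbf E\Big[\mathbf 1\{S_{t-T}=y,\ S_{t+T}=z\}\prod_{s:\,|s-t|\ge T}W_{(s,S_s)}\Big],\qquad \bar w:=\sum_{|z-y|\le T}w(y,z).$$

We have $\bar w>0$, since some path stays within distance $1$ of the segment joining the two endpoints. Let $\pi:=w/\bar w$, seen as a probability on $\{|z-y|\le T\}$. It is independent of the weights at the times $s$ with $|s-t|<T$.

Let $q_{y,z}(x)$ be the probability that the bridge from $y$ to $z$ is at $x$ at time $t$. We define

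$$D_T:=\sum_{y,z}\pi(y,z)Z_{y,z},\qquad V_T(x):=\sum_{y,z:\ |x-y|,|z-x|\le T/2}\pi(y,z)\,q_{y,z}(x)\,Z_{y,x}W_{(t,x)}Z_{x,z}.$$

Then $Z\ge\bar wD_T$. If $t$ is regular, neither $[t-T,t]$ nor $[t,t+T]$ is steep. Consequently,

$$p_{t,x}^{\rm reg}\le V_T(x)/D_T. \tag{15}$$

We now condition on the weights outside the window. Minkowski's inequality and Lemma A.1.1 give $\|D_T-1\|_{16}\le C(T\varepsilon^4)^{1/4}$. Hence

$$\mathbb P(D_T<1/2)\le C(T\varepsilon^4)^4. \tag{16}$$

The three random factors in each term of $V_T(x)$ are independent. The same argument thus gives

$$\|V_T(x)\|_6\le Cq(x),\qquad q(x):=\sum_{y,z}\pi(y,z)q_{y,z}(x).$$

The vector $q$ is a probability vector, and $\max_xq(x)\le C/\sqrt T$ by (14). So $U_T:=\sum_xV_T(x)^j$ satisfies

$$\|U_T\|_2\le\sum_x\|V_T(x)\|_{2j}^j\le C\sum_xq(x)^j\le CT^{-(j-1)/2}. \tag{17}$$

The bounds (16) and (17) are deterministic, so they also hold without conditioning.

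2. *Choice of the window.* We use (15) with the largest $T$ such that $D_T\ge1/2$. If there is no such $T$, we use $\sum_xp_{t,x}\le1$. This gives

$$\sum_x(p_{t,x}^{\rm reg})^j\le8U_{T_t}+8\sum_{T_0\le T<T_t}U_T\mathbf 1_{\{D_{2T}<1/2\}}+\mathbf 1_{\{D_{T_0}<1/2\}},$$

where $T$ runs over powers of $2$. By the Cauchy–Schwarz inequality, (16) and (17), the expectation of the right-hand side is at most

$$CT_t^{-(j-1)/2}+C\sum_{T\le\varepsilon^{-4}}T^{-(j-1)/2}(T\varepsilon^4)^2+C(T_0\varepsilon^4)^4\le CT_t^{-(j-1)/2}+C\varepsilon^{2(j-1)}.$$

3. *Summation over $t$.* The times with $r_t<T_0$ contribute at most $2T_0$. The total is therefore at most

$$2T_0+CN\varepsilon^{2(j-1)}+C\sum_{1\le r\le\varepsilon^{-4}}r^{-(j-1)/2}.$$

The last sum is $O(\varepsilon^{-2})$ for $j=2$, and $O(\log(1/\varepsilon))$ for $j=3$. Since $N\varepsilon^4\ge\log(1/\varepsilon)$, every term is $O(N\varepsilon^{2(j-1)})$. □

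### A.3. End of the proof of Proposition A.1.

The numbers $p_u-p_u^{\rm reg}$ lie in $[0,1]$, and their sum is $\langle B\rangle$. Lemmas A.2.1 and A.2.2 therefore give, for $j=2,3$ and every $\mu\in\mathcal W(\varepsilon)$,

$$\sum_u\mathbb E_\mu[p_u^j]\le CN\varepsilon^{2(j-1)}+C\,\mathbb E_\mu[-\log Z]. \tag{18}$$

We close this inequality by a self-improving argument (compare [13, 15]). Put

$$R:=\sup_{\mu\in\mathcal W(\varepsilon)}\sum_u\mathbb E_\mu[p_u^2]\le N+1 .$$

Given $\mu$, we apply (12) to $G=-\log Z$, with $\nu_0$ the Dirac mass at $1$ and $\nu_1=\mu$. All the intermediate laws belong to $\mathcal W(\varepsilon)$. By (9) and $\mathbb E_\mu[\xi]=0$,

$$\int-\log\big(1+\bar p_u(w-1)\big)\,\mu(dw)\le C\varepsilon^2\bar p_u^{\,2}.$$

Together with (10) and (11), this yields

$$\mathbb E_\mu[-\log Z]\le C\varepsilon^2R. \tag{19}$$

Inserting (19) in (18) with $j=2$, we obtain

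$$R\le CN\varepsilon^2+C\varepsilon^2R .$$

For small $\varepsilon_0$, it follows that $R\le2CN\varepsilon^2$. Then (19) gives $\mathbb E_\mu[-\log Z]\le CN\varepsilon^4$, and (18) with $j=3$ completes the proof. □

### A.4. Proof of Proposition 1.2(c).

Here constants may depend on $a$. Let $v\ge a\varepsilon^2$ be the variance of $\mu$. We estimate the energy of the polymer by convexity, and then relate it to the overlap. The second step is a non-Gaussian form of the integration by parts used in [6].

1. *The energy.* Put $\psi(\lambda):=\log\mathbb E[W^\lambda]$. A Taylor expansion gives $\psi''=v+O(\varepsilon^3)$ on $[0,4]$.

Let $G(\lambda)$ be the value of $\log Z_n$ in the environment $(W_u^\lambda e^{-\psi(\lambda)})_u$. Then

$$G'(1)=\sum_up_u\big(\log W_u-\psi'(1)\big).$$

The function $G+(2n+1)\psi$ is convex, so $G''\ge-Cn\varepsilon^2$ on $[1,2]$. Hence

$$G'(1)\le\frac{G(1+\eta)-G(1)}\eta+Cn\varepsilon^2\eta .$$

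The parameter $b$ of this environment is $b_\lambda=1-e^{2\psi(\lambda)-\psi(2\lambda)}$. For $\lambda\in[1,2]$, we have

$$b_\lambda=\lambda^2v+O(\varepsilon^3),\qquad\partial_\lambda b_\lambda=2\lambda v+O(\varepsilon^3).$$

Thus $b_{1+\eta}^2-b_1^2\ge3v^2\eta$ for small $\varepsilon$. It follows that

$$-G'(1)\ge nv^2-Cn\varepsilon^2\eta-\frac{|G(1)+nb_1^2/3|+|G(1+\eta)+nb_{1+\eta}^2/3|}\eta .$$

We multiply by $h(\log Z_n)\in[0,1]$ and take expectations. Since $\varepsilon^2\eta=\varepsilon^{4}\varepsilon^{1/8}$, we get

$$-\mathbb E\big[h(\log Z_n)G'(1)\big]\ge nv^2\,\mathbb E[h(\log Z_n)]-Cn\varepsilon^4r. \tag{20}$$

2. *The overlap.* Put $k_u(y):=h(\log\bar Z_u+\log(1+y))/(1+y)$. By (10),

$$h(\log Z_n)\,G'(1)=\sum_u\bar p_uW_u\big(\log W_u-\psi'(1)\big)\,k_u(\bar p_u\xi_u).$$

We have $\mathbb E[W(\log W-\psi'(1))]=0$. So we may subtract $k_u(0)$ from the last factor without changing the expectation. Moreover,

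$$|k_u(\bar p_u\xi_u)-k_u(0)|\le\big(h(\log\bar Z_u)+\delta\big)\,\bar p_u|\xi_u|\max(1,W_u^{-2}).$$

By (9), (11) and Proposition A.1, we obtain

$$\big|\mathbb E[h(\log Z_n)G'(1)]\big|\le C\varepsilon^2\sum_u\mathbb E\big[h(\log\bar Z_u)\bar p_u^{\,2}\big]+C\delta n\varepsilon^4. \tag{21}$$

3. *Conclusion.* Combining (20) and (21), we get

$$\sum_u\mathbb E\big[h(\log\bar Z_u)\bar p_u^{\,2}\big]\ge c\,n\varepsilon^2\big(\mathbb E[h(\log Z_n)]-Cr\big)_+ .$$

By the Cauchy–Schwarz inequality, the square of the left-hand side is at most $Y_\mu(h)\sum_u\mathbb E[\bar p_u]$. Since $\sum_up_u=2n+1$, (11) gives $\sum_u\mathbb E[\bar p_u]\le4(2n+1)$. This proves Proposition 1.2(c). □
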